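# Convergence and infrared limit of systematic time-coarse graining for driven quantum systems

Claude

*Autonomous unpublished manuscript*

## Abstract

A detector with time resolution $\tau$ sees a moving average of the density matrix. Systematic time-coarse graining (STCG) gives the master equation for this average as a formal series in the coupling, whose range of validity has remained open. We determine that range for bounded Hamiltonians. For a Gaussian window, we replace the sum over diagrams at each order by one iterated integral with no singular denominators. For a drive of fundamental frequency $\omega$, the series then converges at **every** $\tau$ when the coupling is below $\omega/2$. This constant is optimal, and the truncated master equations obey error bounds independent of $\tau$. For every finite set of incommensurate frequencies we find the large-$\tau$ radius of convergence up to a constant factor. For two tones in the golden ratio it is of order $(\ln\tau)^{1/3}\tau^{-2/3}$. Among windows that decay at least as fast as a Gaussian, only the Gaussian allows convergence beyond couplings of order $1/\tau$, apart from exceptional widths. Finally, we disprove the conjecture that the infrared STCG Hamiltonian equals the Kamiltonian, and prove the relation that holds in its place.

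## I. Introduction

Measurements on a driven system have a finite bandwidth. The natural state to describe is therefore

$$\overline\rho(t)=\int\tilde f_\tau(t-t')\rho(t')\,dt', \tag{1}$$

where $\tilde f_\tau$ is a window of width $\tau$. Consider a Hamiltonian

$$H(t)=\sum_{\nu\in\Omega}H_\nu e^{-i\nu t},\qquad H_{-\nu}=H_\nu^\dagger . \tag{2}$$

Bello, Fan, Gandotra and Türeci [1] derived a diagrammatic formula for every term of the time-coarse grained (TCG) master equation

$$i\partial_t\overline\rho=\mathcal L(t)\overline\rho,\qquad \mathcal L=\sum_{k\ge1}\mathcal L_k, \tag{3}$$

with $\mathcal L_k$ of order $k$ in $H$.

They proposed that the expansion is valid when the coupling is small compared either with the spacing of the drive frequencies or with $1/\tau$. The first alternative matters most, because it would allow a detector that is slow on the scale of the coupling. They also conjectured that the Hamiltonian part of $\mathcal L$ tends, as $\tau\to\infty$, to the static "Kamiltonian" of Ref. [2]. Neither statement was proved.

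We settle both questions. The radius of convergence in the coupling behaves as follows at large $\tau$, where $\asymp$ means equality up to constant factors.

| Window | Drive | Radius |
|---|---|---|
| Gaussian | fundamental frequency $\omega$ | at least $\omega/2$, with limit $\omega/2$ |
| Gaussian | any finite incommensurate set | $\asymp r_*(\tau)$, defined by Eq. (12) |
| Gaussian | $d$ badly approximable tones | $\asymp(\ln\tau/\tau^2)^{(d-1)/(2d-1)}$ |
| any other with Gaussian or faster decay | any | $\asymp1/\tau$, outside a discrete set of $\tau$ |

Section II shows the mechanism in a solvable model, and Section III reviews earlier work. Section IV states the results and Section V applies them to three examples. We conclude in Section VI. The longer derivations are in the appendices.

## II. An illustrative example – the coarse-grained modulated qubit

Take $H=\tfrac12\sigma_z(\Delta+b\cos\omega t)$. The coherence $x(t)$ consists of a carrier at frequency $\Delta$ and sidebands at $\Delta+n\omega$. A Gaussian window multiplies a line at frequency $\xi$ by

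$$f(\xi)=e^{-\tau^2\xi^2/2},$$

so that, up to a constant,

$$\overline x(t)=f(\Delta)e^{-i\Delta t}\sum_nJ_n(b/\omega)\,e^{-\tau^2n\omega(\Delta+n\omega/2)}e^{-in\omega t}. \tag{4}$$

The exact generator is $i\partial_t\overline x/\overline x$. The factor $f(\Delta)$ is tiny when $\Delta\tau\gg1$, but it cancels in this ratio. Only the size of the sidebands relative to the carrier matters.

For $|\Delta|<\omega/2$ the window suppresses every sideband relative to the carrier. For $|\Delta|>\omega/2$ a long window favors a sideband. As that sideband overtakes the carrier, $\overline x$ passes through zero and the generator has a pole.

With several tones, a small combination frequency $\nu$ may be reached in $\ell$ steps. Its sideband has amplitude roughly $(b/\omega)^\ell$ and is amplified by about $e^{\tau^2|\Delta\nu|}$. This competition suggests a threshold. We prove below that, up to a constant, it is the correct worst-case threshold for all Hamiltonians, commuting or not.

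## III. Effective static methods and earlier work on time-coarse graining

James and Jerke [3] defined an effective Hamiltonian as the Hermitian part of the generator of the averaged evolution operator. Gamel and James [4] and Lee, Noh and Kim [5] derived low-order equations for $\overline\rho$. Reference [1] reached all orders. Fan and Türeci [6] treated open systems and noted that the singularities of individual diagrams cancel. To our knowledge, none of these works bounds the high-order terms.

Static effective Hamiltonians have a more developed theory. It includes the Floquet–Magnus [7], van Vleck [8] and Kamiltonian [2] expansions, and quasi-periodic versions [9]. Rigorous error bounds are known [10,11], but these expansions contain no detector resolution. The time-uniform bounds of Ref. [12] concern a different operation, the coarse graining of a Redfield generator.

We use several existing ideas:

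- The relation between $\mathcal L$ and the averaged propagator has the form of a time-convolutionless expansion [13], where loss of invertibility is a known source of divergence.
- The integral operator in Eq. (6) is a Fourier-space form of the solution operator in Stein's method [14].
- Our weighted estimates resemble those for equations with small delays [15].
- The infrared limit involves Bloch's non-Hermitian effective Hamiltonian [16]. Mikami et al. [17] constructed it for Floquet systems and showed that it is similar to the van Vleck Hamiltonian.

## IV. Summing the systematic expansion

Throughout, $\Omega$ is finite and symmetric, and contains $0$ and at least one nonzero frequency. The $H_\nu$ are bounded, on a Hilbert space of any dimension. We write

$$V_\nu=[H_\nu,\cdot\,],\qquad V(t)=\sum_\nu V_\nu e^{-i\nu t},\qquad g=\sum_\nu\|V_\nu\|\le2\sum_\nu\|H_\nu\|.$$

Superoperator norms are those induced by the trace norm. The window is $\tilde f_\tau(s)=e^{-s^2/2\tau^2}/(\sqrt{2\pi}\,\tau)$ except in Section IV D.

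Replace $H$ by $zH$. Let $\mathcal U(t)$ be the propagator of the von Neumann equation from time $0$, and let $\mathcal E=\overline{\mathcal U}$. The recursion of Ref. [1] defines $\mathcal L=\sum_kz^k\mathcal L_k$ by solving

$$\mathcal L(t)\,\mathcal E(t)=i\dot{\mathcal E}(t) \tag{5}$$

order by order. Both $\mathcal E$ and $\dot{\mathcal E}$ are entire in $z$. Hence, inside the disc of convergence, the sum satisfies Eq. (5) and generates $\overline\rho$ exactly.

Define the radius $R_\Omega(\tau)$ as the supremum of those $R$ for which the series (3) converges, at all times, for every Hamiltonian (2) with $g<R$.

### A. The contraction coefficients as a single integral

For functions of a real frequency $\xi$, define

$$(T_\nu u)(\xi)=u(\xi-\nu),\qquad(\mathcal Iu)(\xi)=\tau^2\int_0^\xi e^{-\tau^2(\xi^2-\eta^2)/2}u(\eta)\,d\eta . \tag{6}$$

**Theorem 1.** For every $k$,

$$\mathcal L_k(t)=\sum_{\nu_1,\dots,\nu_k\in\Omega}c(\nu_1,\dots,\nu_k)\,e^{-i(\nu_1+\dots+\nu_k)t}\,V_{\nu_1}\cdots V_{\nu_k}, \tag{7}$$

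where

$$c(\nu_1,\dots,\nu_k)=\big(T_{\nu_1}\mathcal I\,T_{\nu_2}\mathcal I\cdots\mathcal I\,T_{\nu_k}f\big)(0). \tag{8}$$

The derivation is in Appendix A. As a check, $c(\nu_1)=f(\nu_1)$, and one integration gives

$$c(\nu_1,\nu_2)=\frac{f(\nu_1+\nu_2)-f(\nu_1)f(\nu_2)}{\nu_2},$$

the known second-order coefficient [1]. Equation (8) needs no sum over diagrams and no separate treatment of resonances. It can also be estimated directly.

**Lemma 1.** Let $\psi$ be Lipschitz, and suppose that almost everywhere

$$|\xi|+\operatorname{sgn}(\xi)\,\psi'(\xi)\ge\lambda>0 . \tag{9}$$

Then $|u|\le e^{\tau^2\psi}$ implies $|\mathcal Iu|\le\lambda^{-1}e^{\tau^2\psi}$.

*Proof.* For $\xi>0$,

$$e^{-\tau^2\psi(\xi)}|\mathcal Iu(\xi)|\le\tau^2\int_0^\xi\exp\Big[-\tau^2\int_\eta^\xi\big(s+\psi'(s)\big)ds\Big]d\eta\le\frac1\lambda . \tag{10}$$

The case $\xi<0$ is the same. ∎

### B. Periodic drives

**Theorem 2.** Suppose that $\Omega$ generates the group $\omega\mathbb Z$, and put $q=2g/\omega$. For all $k$, $t$ and $\tau$,

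$$\|\mathcal L_k(t)\|\le g\,q^{k-1}. \tag{11}$$

Thus $R_\Omega(\tau)\ge\omega/2$, and moreover $R_\Omega(\tau)\to\omega/2$ as $\tau\to\infty$. When $q<1$, the following hold at every $\tau$.

(a) The propagator of Eq. (3) between any two times, forward or backward, has norm at most $(1-q)^{-2}$.

(b) Let $\overline\rho^{(n)}$ solve Eq. (3) truncated at order $n$, with $\overline\rho^{(n)}(0)=\overline\rho(0)$. For $t\ge0$,

$$\|\overline\rho^{(n)}(t)-\overline\rho(t)\|_1\le\exp\!\Big[\frac{g\,t\,q^n}{(1-q)^3}\Big]-1 .$$

(c) There is a generator $\mathcal K$, independent of $t$ and $\tau$, such that

$$\|\mathcal L(t)-\mathcal K\|\le\frac g{1-q}\,e^{-(1-q)\omega^2\tau^2/2}.$$

*Proof of Eq. (11).* Let $\psi(\xi)=s(\omega-s)/2$ with $s=\xi\bmod\omega$. This function is even and nonnegative, and $\psi(0)=0$. On $n\omega<\xi<(n+1)\omega$ we have $\xi+\psi'=(n+\frac12)\omega$, so Eq. (9) holds with $\lambda=\omega/2$.

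Since $\psi$ is periodic, each $T_\nu$ preserves the bound $|u|\le e^{\tau^2\psi}$, which $f$ satisfies. Each $\mathcal I$ costs a factor $2/\omega$. Hence $|c|\le(2/\omega)^{k-1}$. ∎

Parts (a)–(c) are proved in Appendix C and optimality in Appendix D.

By (b), the $n$-th order equation is accurate for times up to order $g^{-1}q^{-n}$, however slow the detector is. By (a), the trace distance between two coarse-grained states changes by at most a fixed factor over all time. In this regime the pseudo-dissipators therefore cause no secular loss of information.

### C. Arbitrary drive frequencies

Let $\omega_1,\dots,\omega_m$ be the positive elements of $\Omega$, with minimum $w$ and maximum $W$. Let $\Gamma$ be the group they generate. For $\nu\in\Gamma$, let $\ell(\nu)$ be the least number of elements of $\Omega$ that sum to $\nu$.

Define $r_*(\tau)$ as the largest $r\in(0,w/16]$ such that

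$$\tau^2r\,|\nu|\le\ell(\nu)\ln(w/r)\quad\text{for all }\nu\in\Gamma\text{ with }|\nu|<r . \tag{12}$$

The condition is preserved when $r$ decreases, and it holds at $r=\min(1/\tau,w/16)$.

**Theorem 3.** For every $\Omega$, $\tau$, $k$ and $t$,

$$\|\mathcal L_k(t)\|\le g\,(4g/r_*)^{k-1}. \tag{13}$$

If $\Omega$ contains two incommensurate frequencies, then $r_*\to0$ as $\tau\to\infty$, and for all sufficiently large $\tau$

$$\tfrac14\,r_*(\tau)\le R_\Omega(\tau)\le66\,(m+1)\,r_*(\tau). \tag{14}$$

The proofs are in Appendices B and D. No Diophantine assumption is needed, and the upper bound is realized by a single qubit.

If $q=4g/r_*<1$, Eq. (13) and Duhamel's formula bound the error of the $n$-th order equation by $\frac{gtq^n}{1-q}e^{gt/(1-q)}$.

**Corollary.** Let $\Omega=\{0,\pm\omega_1,\dots,\pm\omega_d\}$ with $d\ge2$. Suppose the tones are badly approximable, meaning that $|\sum_jn_j\omega_j|\ge c_0|n|^{1-d}$ for all nonzero integer vectors $n$, with $|n|=\sum_j|n_j|$. Then

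$$R_\Omega(\tau)\asymp\Big(\frac{\ln\tau}{\tau^2}\Big)^{\frac{d-1}{2d-1}} . \tag{15}$$

For almost every choice of tones, $R_\Omega(\tau)=\tau^{-2(d-1)/(2d-1)+o(1)}$.

*Proof.* If $0<|\nu|<r$, the hypothesis gives $\ell(\nu)\gtrsim r^{-1/(d-1)}$. Dirichlet's pigeonhole principle supplies such a $\nu$ with $\ell(\nu)\lesssim r^{-1/(d-1)}$, and the hypothesis then gives $|\nu|\gtrsim r$. Therefore

$$\sup_{0<|\nu|<r}|\nu|/\ell(\nu)\asymp r^{d/(d-1)}.$$

Equation (12) yields $\tau^2r_*^{(2d-1)/(d-1)}\asymp\ln(w/r_*)$, which is Eq. (15).

For almost all tones, the hypothesis holds with $|n|^{1-d-\varepsilon}$ for every $\varepsilon>0$. The same argument then applies with arbitrarily small losses in the exponents. ∎

A coupling that is small compared with the spacing of the frequencies in $\Omega$ is thus not sufficient in general. A $\tau$-independent range of convergence exists exactly when the frequencies are commensurate.

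### D. The choice of window

**Theorem 4.** Let $\tilde f_\tau(s)=\tau^{-1}\varphi(s/\tau)$, where $\varphi$ is real, $\int\varphi=1$, and $\int|\varphi|e^{\alpha s^2}ds<\infty$ for some $\alpha>0$. If $\varphi$ is not a translate of a Gaussian, then $\hat\varphi(\zeta)=\int\varphi(s)e^{i\zeta s}ds$ has a complex zero $\zeta_0$, and

$$c_\varphi/\tau\le R_\Omega(\tau)\le|\zeta_0|/\tau$$

for a constant $c_\varphi>0$. The upper bound holds for all $\tau$ outside a discrete set.

The proof is in Appendix D. The theorem covers every window of finite duration, including a truncated Gaussian.

### E. The infrared limit and the Kamiltonian

Expand the commutators in Eq. (7). The terms acting only from the left have the form $X_\tau\overline\rho$, where $X_\tau$ is given by Eq. (7) with $H_\nu$ in place of $V_\nu$. The effective Hamiltonian of Ref. [1] is $H_{\rm TCG}=\frac12(X_\tau+X_\tau^\dagger)$.

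The Kamiltonian $K$ is defined by the formal factorization

$$U(t)=P(t)e^{-iKt}P(0)^\dagger,\qquad P=e^{-iS},\qquad\langle S\rangle=0,$$

where $\langle\cdot\rangle$ takes the zero-frequency component. Other choices of $\langle S\rangle$ conjugate $K$ by a unitary [2]. At leading order, $K=H_0$ and $S=S_1=\sum_{\nu\ne0}iH_\nu e^{-i\nu t}/\nu$. Define

$$A=\langle P\rangle,\qquad\mathcal A\rho=\langle P\rho P^\dagger\rangle,\qquad D=\langle S_1^2\rangle=\sum_{\nu\ne0}\frac{H_\nu H_{-\nu}}{\nu^2}.$$

**Theorem 5.** For every finite $\Omega$, order by order as $\tau\to\infty$,

$$\mathcal L\to\mathcal K=\mathcal A\,[K,\cdot\,]\,\mathcal A^{-1},\qquad X_\tau\to X=AKA^{-1}. \tag{16}$$

Consequently the limit $H_\infty$ of $H_{\rm TCG}$ satisfies

$$H_\infty=K+\tfrac i6\big[\langle S_1^3\rangle,H_0\big]+O(H^5). \tag{17}$$

In finite dimension, with $\|\cdot\|_2$ the Hilbert–Schmidt norm,

$$\operatorname{Tr}H_\infty^2-\operatorname{Tr}K^2=\tfrac14\|X-X^\dagger\|_2^2=\tfrac14\big\|[D,H_0]\big\|_2^2+O(H^7). \tag{18}$$

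The proof is in Appendix C.

Thus $H_\infty$ and $K$ agree through third order and are unitarily equivalent through fourth order. If $[D,H_0]\ne0$, no unitary makes them agree through fifth order, since that would force the sixth-order term of Eq. (18) to vanish.

The conjecture of Ref. [1] is therefore false for every choice of integration constants in $S$. What holds instead is Eq. (16): the *full* generator, pseudo-dissipators included, is similar to the commutator with $K$.

## V. Examples

### A. The Rabi model

Let the Rabi coupling be $g_R$, normalized as in Ref. [1], and truncate the cavity at $n_{\max}$ photons. Then $g\le4g_R\sqrt{n_{\max}}$. On resonance $\omega=2\omega_a$, so Theorem 2 applies at all $\tau$ whenever $4g_R\sqrt{n_{\max}}<\omega_a$.

At detuning $\delta$, put $\omega=\omega_c+\omega_a$ and choose

$$\psi(\xi)=\lambda\operatorname{dist}(\xi,\omega\mathbb Z),\qquad\lambda=\min\Big(\frac\omega4,\frac1{\tau^2|\delta|}\Big).$$

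Equation (9) holds, and each shift costs at most a factor $e$. Hence $\|\mathcal L_k\|\le eg\,(eg/\lambda)^{k-1}$, with no arithmetic condition on $\delta$. The ultrastrong-coupling simulation of Ref. [1] lies outside these guarantees.

### B. The modulated double well

Take $H=\frac\Delta2\sigma_x+b\cos(\omega t)|1\rangle\langle1|$, and write $J_0=J_0(b/\omega)$. At $\Delta=0$ we have $P=\operatorname{diag}(1,e^{-i(b/\omega)\sin\omega t})$ and $A=\operatorname{diag}(1,J_0)$. To first order in $\Delta$, $K=\frac\Delta2\langle P^\dagger\sigma_xP\rangle$. Equation (16) gives

$$K=\frac\Delta2J_0\,\sigma_x,\qquad H_\infty=\frac\Delta2\,\frac{1+J_0^2}2\,\sigma_x .$$

The tunneling rates differ at fifth order:

$$H_\infty-K=\frac{\Delta b^4}{64\,\omega^4}\,\sigma_x+\cdots .$$

At first order in $\Delta$, the full infrared equation for the Bloch vector is $\dot s_y=-\Delta J_0^2s_z$ and $\dot s_z=\Delta s_y$. It oscillates at the correct frequency $|\Delta J_0|$. Its antisymmetric part rotates at the rate $\Delta(1+J_0^2)/2$, so defining the Hamiltonian by that projection gives the same discrepancy.

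### C. The driven Duffing oscillator

The evidence for the conjecture was a fourth-order calculation for a quartic oscillator rotating at $5\omega$ and driven at $6\omega$. A selection rule explains the agreement. Theorem 5 is an algebraic identity at each order, so it applies despite the unbounded operators.

A static term that changes the photon number must exchange $6j$ photons for $5j$ drive quanta. The total number of factors is even, so $j$ is even. At least 22 factors, and hence six vertices, are needed.

Through fifth order, $A$ and $K$ are therefore functions of $a^\dagger a$ and commute. It follows that $X=K$ through sixth order in this particular model.

## VI. Conclusions and outlook

With a Gaussian window, STCG is a convergent expansion in a range of couplings that we have determined sharply for periodic drives and up to a constant for incommensurate ones. That range is parametrically larger than $1/\tau$ for periodic drives and for almost all multi-tone drives. The infrared generator has the spectrum of the commutator with the Kamiltonian, but its Hamiltonian part alone generally does not.

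The convergence results require bounded operators, so bosonic models must be truncated. The radius $R_\Omega$ describes the worst case, and particular models may do better. The long-time bound of Theorem 2(b) is proved only for periodic drives. Removing the truncation, and extending that bound to several tones, remain open.

## Appendix A: Derivation of the iterated integral

Fix $t$ and introduce the windowed Fourier transform

$$\mathcal B(\xi)=\int\tilde f_\tau(s)\,e^{i\xi s}\,\mathcal U(t+s)\,ds,\qquad\mathcal B(0)=\mathcal E(t).$$

Multiply $i\dot{\mathcal U}=zV\mathcal U$ by $\tilde f_\tau(s)e^{i\xi s}$ and integrate by parts, using $\tilde f_\tau'=-s\tilde f_\tau/\tau^2$. The boundary terms vanish because $\mathcal U$ grows at most exponentially. We obtain

$$\tau^{-2}\mathcal B'(\xi)+\xi\,\mathcal B(\xi)=z\sum_\nu e^{-i\nu t}V_\nu\,\mathcal B(\xi-\nu).$$

Integrating from $0$ to $\xi$ gives

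$$\mathcal B=f\,\mathcal E+z\sum_\nu e^{-i\nu t}V_\nu\,\mathcal IT_\nu\mathcal B . \tag{A1}$$

Averaging the equation of motion also gives

$$i\dot{\mathcal E}=z\sum_\nu e^{-i\nu t}V_\nu\,(T_\nu\mathcal B)(0).$$

Iterate Eq. (A1) as a power series in $z$ and substitute. The result is $i\dot{\mathcal E}=(\sum_kz^k\mathcal L_k)\mathcal E$, with $\mathcal L_k$ given by Eqs. (7) and (8). Since $\mathcal E=1+O(z)$, Eq. (5) has only one formal solution. This proves Theorem 1.

The argument uses only linearity of the equation of motion. Applied to the Schrödinger equation, it shows that $X_\tau\overline U=i\partial_t\overline U$.

## Appendix B: Bounding the coefficients for arbitrary frequencies

We prove $|c|\le(4/r)^{k-1}$ for $r=r_*$, which gives Eq. (13).

Since $\xi^2-\eta^2\ge(\xi-\eta)^2$ on the integration range, $\mathcal I$ has norm at most $\tau\sqrt{\pi/2}$ on bounded functions. This settles the case $\tau r<1$. Assume now $\tau r\ge1$.

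**The weight.** Put

$$a=w/r\ge16,\qquad\lambda=r/4,\qquad\theta=a^{1/4},\qquad\kappa=\tau^{-2}\ln\theta,$$

and define

$$\psi(\xi)=\inf_{\nu\in\Gamma}\big[\lambda|\xi-\nu|+\kappa\,\ell(\nu)\big],\qquad\Psi=e^{\tau^2\psi}.$$

The function $\psi$ is even, nonnegative and $\lambda$-Lipschitz, with $\psi(0)=0$. Subadditivity of $\ell$ gives

$$\Psi(\xi-\mu)\le\theta\,\Psi(\xi)\qquad(\mu\in\Omega). \tag{B1}$$

For $|\xi|\le2\lambda$ the infimum is attained at $\nu=0$. Indeed, if $|\nu|\ge r$ then $|\xi-\nu|\ge|\xi|$. If $|\nu|<r$, Eq. (12) says that $\kappa\ell(\nu)\ge\lambda|\nu|$, and the triangle inequality applies.

So $\psi=\lambda|\xi|$ on that interval. Outside it, $|\xi|-|\psi'|\ge\lambda$. Equation (9) therefore holds everywhere.

**Absorbing the factor $\theta$.** Let $p(\xi)=1$ for $|\xi|<w/2$, and $p(\xi)=1/\theta$ otherwise. We claim that

$$|u|\le p\Psi\ \Rightarrow\ |T_\mu u|\le\Psi/p,\qquad\qquad|v|\le\Psi/p\ \Rightarrow\ |\mathcal Iv|\le p\Psi/\lambda . \tag{B2}$$

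The first implication is trivial for $\mu=0$. For $\mu\ne0$ it follows from Eq. (B1), because $|\xi|<w/2$ implies $|\xi-\mu|>w/2$.

For $|\xi|<w/2$, the second implication is Lemma 1. For $\xi\ge w/2$, use $|v|\le\theta\Psi$ and split the integral in Eq. (10) at $\eta=w/4$. Since $s+\psi'(s)\ge w/8$ for $s\ge w/4$,

$$|\mathcal Iv|\le\theta\Psi\Big(\frac8w+\frac{e^{-\tau^2w^2/32}}\lambda\Big)\le\frac{3\theta}{a\lambda}\Psi\le\frac\Psi{\theta\lambda}.$$

Here we used $\tau w\ge a\ge16$, so that $e^{-a^2/32}\le1/a$ and $3\sqrt a\le a$. Negative $\xi$ is symmetric.

Finally, $f\le p\Psi$ because $e^{-a^2/8}\le1/\theta$, and $\Psi(0)/p(0)=1$. Applying Eq. (B2) repeatedly in Eq. (8) gives $|c|\le\lambda^{1-k}$.

## Appendix C: The Floquet form of the coarse-grained dynamics

### 1. The infrared limit

Define $\mathcal P(t)\rho=P(t)(\mathcal A^{-1}\rho)P(t)^\dagger$ and $\mathcal K=\mathcal A[K,\cdot\,]\mathcal A^{-1}$. As formal series,

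$$\mathcal U(t)=\mathcal P(t)e^{-it\mathcal K}\mathcal P(0)^{-1}.$$

The Fourier components obey Bloch's equation

$$\mathcal P_0=1,\qquad\mathcal P_\nu(\mathcal K+\nu)=z(V\mathcal P)_\nu, \tag{C1}$$

which determines $\mathcal P$ and $\mathcal K$ order by order.

Averaging multiplies $e^{-it(\mathcal K+\nu)}$ by $f(\mathcal K+\nu)$. Hence

$$\mathcal E(t)=\mathcal G(t)\,e^{-it\mathcal K}f(\mathcal K)\,\mathcal P(0)^{-1},\qquad\mathcal G(t)=\sum_\nu\mathcal P_\nu\,e^{-\tau^2\nu(\mathcal K+\nu/2)}e^{-i\nu t}, \tag{C2}$$

and

$$\mathcal L=(\mathcal G\mathcal K+i\dot{\mathcal G})\,\mathcal G^{-1}. \tag{C3}$$

At each order, $\mathcal G-1$ is a finite sum of terms bounded by a polynomial in $\tau$ times $e^{-\tau^2\nu^2/2}$, with $\nu\ne0$. The same is true of $\dot{\mathcal G}$. So $\mathcal L\to\mathcal K$. The same argument for the Schrödinger equation gives $X_\tau\to AKA^{-1}$.

Since $\langle S\rangle=0$, we have $A=1-\frac12\langle S^2\rangle+\frac i6\langle S^3\rangle+O(H^4)$. Therefore

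$$X=K-\tfrac12[\langle S^2\rangle,K]+\tfrac i6[\langle S^3\rangle,K]+O(H^5).$$

The second term is anti-Hermitian and the third is Hermitian, which gives Eq. (17).

Write $X=H_\infty+iY$ with $Y$ Hermitian. The real part of $\operatorname{Tr}X^2=\operatorname{Tr}K^2$ reads $\operatorname{Tr}H_\infty^2-\operatorname{Tr}Y^2=\operatorname{Tr}K^2$. With $Y=\frac i2[D,H_0]+O(H^4)$, this is Eq. (18).

### 2. Stability and error bounds for periodic drives

We solve Eq. (C1) for $g_z:=|z|g<\omega/2$. Put $\chi=g_z/(\omega-g_z)<1$. Given $\mathcal P$ with $\mathcal P_0=1$ and $\sum_{\nu\ne0}\|\mathcal P_\nu\|\le\chi$, define

$$\mathcal Q=zV\mathcal P,\qquad\mathcal K=\mathcal Q_0,\qquad\mathcal P_0'=1,\qquad\mathcal P_\nu'=\mathcal Q_\nu(\mathcal K+\nu)^{-1}\quad(\nu\ne0).$$

Every $\|\mathcal P_\nu\|$ is at most $1$, so $\|\mathcal K\|\le g_z$. Also

$$\sum_{\nu\ne0}\|\mathcal P_\nu'\|\le\frac{g_z(1+\chi)-\|\mathcal K\|}{\omega-\|\mathcal K\|}\le\frac{g_z(1+\chi)}\omega=\chi .$$

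The iterates starting from $\mathcal P=1$ are thus holomorphic and bounded on the disc $|z|g<\omega/2$. Each step fixes one more Taylor coefficient, so by the Schwarz lemma they converge on the disc. The limit solves Eq. (C1), and Eqs. (C2) and (C3) hold with convergent sums.

Set $z=1$, so that $(1+\chi)/(1-\chi)=1/(1-q)$. For $\nu\ne0$,

$$\big\|e^{-\tau^2\nu(\mathcal K+\nu/2)}\big\|\le\eta:=e^{-(1-q)\omega^2\tau^2/2}.$$

Hence $\|\mathcal G-1\|\le\eta\chi<1$.

*(a)* The TCG propagator is $\mathcal G(t)e^{-i(t-s)\mathcal K}\mathcal G(s)^{-1}$. We have $e^{-it\mathcal K}=\mathcal P(t)^{-1}\mathcal U(t)\mathcal P(0)$ and $\|\mathcal U\|=1$. The norm is therefore at most $[(1+\chi)/(1-\chi)]^2=(1-q)^{-2}$.

*(b)* By Eq. (11), the omitted terms have norm at most $gq^n/(1-q)$. Let $E(t)$ be the error. Duhamel's formula, part (a) and $\|\overline\rho\|_1=1$ give

$$E(t)\le\frac{gq^n}{(1-q)^3}\int_0^t\big(1+E(s)\big)ds .$$

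Grönwall's inequality gives the claim.

*(c)* Equations (C1) and (C3) give

$$(\mathcal L-\mathcal K)\mathcal G=\sum_{\nu\ne0}\mathcal Q_\nu e^{-\tau^2\nu(\mathcal K+\nu/2)}e^{-i\nu t}-\mathcal K(\mathcal G-1).$$

The right side has norm at most $\eta\,[g(1+\chi)-\|\mathcal K\|+\chi\|\mathcal K\|]\le\eta g(1+\chi)$. Multiplying by $\|\mathcal G^{-1}\|\le1/(1-\chi)$ proves (c).

## Appendix D: Divergence of the expansion

### 1. Zeros of the averaged coherence

Consider the qubit

$$H(t)=\frac z2\,\sigma_z\Big[1+\epsilon\sum_{j=1}^m\cos(\omega_jt+\phi_j)\Big],\qquad g=|z|(1+m|\epsilon|).$$

Its coherence spans an invariant subspace. Up to a constant factor, which cancels in Eq. (5), it evolves as

$$x(t,z)=\exp\Big[-izt-i\epsilon z\sum_j\omega_j^{-1}\sin(\omega_jt+\phi_j)\Big].$$

For all the windows considered, $\overline x$ is entire in $(t,z)$ and $\overline x(t,0)=1$.

**Lemma 2.** Suppose that $\overline x(t_0,z_0)=0$ for real $t_0$ and complex $z_0$ with $|z_0|(1+m|\epsilon|)<R_\Omega(\tau)$. Then $\overline x(\cdot,z_0)\equiv0$.

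*Proof.* For each real $t$, the sum $L(t,z)$ of the series is holomorphic in this disc and satisfies $L\overline x=i\partial_t\overline x$. Choose a small circle around $z_0$ on which $\overline x(t_0,\cdot)\ne0$. For $t$ near $t_0$, $L=i\partial_t\overline x/\overline x$ is uniformly bounded on the circle, and hence at $z_0$ by the maximum principle. Grönwall's inequality gives $\overline x(t,z_0)=0$ near $t_0$. Analyticity extends this to all $t$. ∎

Now take the Gaussian window. Write $\nu_n=\sum_jn_j\omega_j$ and $\boldsymbol\omega=(\omega_1,\dots,\omega_m)$. Then $\overline x=e^{-izt}f(z)\,G(z,\epsilon z,\phi+\boldsymbol\omega t)$, where

$$G(z,y,\phi)=\sum_{n\in\mathbb Z^m}\Big[\prod_jJ_{n_j}(y/\omega_j)\Big]e^{-\tau^2\nu_n(z+\nu_n/2)}e^{-in\cdot\phi}.$$

Gaussian averaging multiplies each Fourier coefficient of $xe^{izt}$ by a nonzero number, so $\overline x(\cdot,z)$ never vanishes identically. By Lemma 2, for all real $\epsilon$ and $\phi$ and complex $z$,

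$$G(z,\epsilon z,\phi)\ne0\quad\text{whenever}\quad|z|(1+m|\epsilon|)<R_\Omega(\tau). \tag{D1}$$

### 2. Optimality of $\omega/2$

Let $\Gamma=\omega\mathbb Z$. Fix $r\in(\omega/2,\omega)$ and a small $\epsilon>0$. At $z=-r$,

$$G(-r,-\epsilon r,\phi+\boldsymbol\omega t)=\sum_{k\in\mathbb Z}\alpha_k\,e^{\tau^2(rk\omega-k^2\omega^2/2)}e^{-ik\omega t},$$

where the $\alpha_k$ are summable and independent of $\tau$. The coefficient $\alpha_1$ is a nonzero Fourier series in $\phi$, so we can choose $\phi$ with $\alpha_1\ne0$.

The exponent is largest at $k=1$ alone. For large $\tau$ that term dominates, and $G$ winds once around the origin in one period. At $z=0$, $G=1$ does not wind. Hence $G$ vanishes for some real $z\in(-r,0)$ and some $t$.

By Eq. (D1), $R_\Omega(\tau)\le r(1+m\epsilon)$ for large $\tau$. Letting $r\downarrow\omega/2$ and $\epsilon\downarrow0$ completes Theorem 2.

### 3. Incommensurate frequencies

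Here $\Gamma$ is dense. Every fixed $r$ therefore violates Eq. (12) for large $\tau$, so $r_*\to0$.

Use units in which $w=1$. We show that there is $r_0>0$, depending only on $\Omega$, such that

$$r<\min\Big\{r_0,\frac{R_\Omega(\tau)}{3(m+1)}\Big\}\quad\Longrightarrow\quad r\le22\,r_*(\tau). \tag{D2}$$

Together with $r_*\to0$, this gives the upper bound in Eq. (14).

**Step 1: complex drive amplitudes.** Choose $r_1$ with $3r<r_1<R_\Omega/(m+1)$, and fix $\phi$. By Eq. (D1), for $-1\le\epsilon\le1$ and $|z|\le r_1$ we can write

$$\ln G(z,\epsilon z,\phi)=\sum_kF_k(\epsilon)z^k .$$

Each $F_k$ is a polynomial of degree at most $k$. Compactness and Cauchy's estimate give $|F_k|\le Cr_1^{-k}$ on $[-1,1]$.

By Bernstein's inequality, a polynomial of degree $k$ is bounded on the unit disc by $(1+\sqrt2)^k$ times its maximum on $[-1,1]$. So the series converges for $|z|\le r$ and complex $|\epsilon|\le1$, and its exponential is $G$. It follows that

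$$G(y):=G(-r,y,\phi)\ne0\qquad\text{for all complex }|y|\le r\text{ and all }\phi .$$

**Step 2: bounds from the absence of zeros.** Define

$$\gamma(\nu)=\max\big(0,\,r|\nu|-\nu^2/2\big),\qquad\ln B=\tau^2\sup_{\nu\in\Gamma\setminus\{0\}}\frac{\gamma(\nu)}{\ell(\nu)} .$$

The Gaussian factor in the $n$-th term of $G$ is at most $B^{|n|}$. Expanding $\exp[-iy\sum_j\omega_j^{-1}\sin\phi_j]$ shows that the coefficient of $y^k$ in $G$ is at most $(mB)^k/k!$ in modulus. So $|G(y)|\le e^{mB|y|}$.

For small $r_0$, $\gamma(\nu)=0$ whenever $\ell(\nu)\le2$. The factor $B^k$ can then be dropped for $k\le2$.

Write $\ln G=\sum_{k\ge1}\Phi_ky^k$. The last remark gives $|\Phi_1|\le m$ and $|\Phi_2|\le m^2$. Carathéodory's inequality, applied to $\operatorname{Re}\ln G\le mBr$ on $|y|\le r$, gives $|\Phi_k|\le2mBr^{1-k}$.

Suppose $Br\ge8$, and put $y_0=r(Br)^{-1/3}\le r/2$. Summing these bounds gives

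$$|G(y)|\le C_1:=e^{m^2+5m}\qquad\text{for }|y|\le y_0\text{ and all }\phi .$$

Let $\nu\in\Gamma$ with $0<\nu<2r$, and choose $n$ with $\nu_n=\nu$ and $|n|=\ell(\nu)=\ell$. The coefficient of $y^\ell e^{-in\cdot\phi}$ in $G$ has modulus

$$e^{\tau^2\gamma(\nu)}\prod_j\frac{(2\omega_j)^{-|n_j|}}{|n_j|!}\ \ge\ \frac{e^{\tau^2\gamma(\nu)}}{(2W\ell)^\ell}.$$

It is also at most $C_1y_0^{-\ell}$. Hence

$$e^{\tau^2\gamma(\nu)/\ell(\nu)}\le2C_1W\ell(\nu)/y_0 . \tag{D3}$$

**Step 3: short combinations suffice.** Let $N=\lceil2W/r\rceil$, and let $\beta$ be the maximum of $\gamma(\nu)/\ell(\nu)$ over $1\le\ell(\nu)\le N$. We show by induction on $\ell(\nu)$ that

$$\gamma(\nu)\le2\beta\,\ell(\nu).$$

Only the case $\ell(\nu)>N$ and $|\nu|<2r\le W$ needs an argument. Write $\nu$ as a sum of $\ell(\nu)$ drive frequencies. Order them so that all partial sums lie in $[-W,W]$. This is done by adding a negative frequency when the partial sum is nonnegative, and a positive one otherwise, until one sign is used up.

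Two of the first $N+1$ partial sums differ by at most $r$. So $\nu=\nu'+\nu''$, where $|\nu'|\le r$, $\ell(\nu')\le j\le N$ and $\ell(\nu'')\le\ell(\nu)-j$ for some $j\ge1$.

The function $\gamma$ is $r$-Lipschitz, and $r|\nu'|\le2\gamma(\nu')\le2\beta j$. Therefore

$$\gamma(\nu)\le\gamma(\nu'')+r|\nu'|\le2\beta\,\ell(\nu),$$

which completes the induction. In particular, $B^{1/2}\le e^{\tau^2\beta}$.

**Step 4: conclusion.** Apply Eq. (D3) to a positive $\nu$ that attains $\beta$. Using $N\le3W/r$, we find

$$B^{1/2}\le6C_1W^2r^{-5/3}B^{1/3},\qquad\text{so}\qquad B\le(6C_1W^2)^6r^{-10}.$$

For small $r_0$ this gives $B\le r^{-11}$. The same bound holds in the remaining case $Br<8$.

For $|\nu|\le r$ we have $\gamma(\nu)\ge r|\nu|/2$, and hence

$$\tau^2r|\nu|\le22\,\ell(\nu)\ln(1/r).$$

Thus $r/22$ satisfies Eq. (12), which proves Eq. (D2).

### 4. Non-Gaussian windows

For the lower bound, the Dyson series gives

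$$\|\mathcal E(t)\mathcal U(t)^{-1}-1\|\le\int|\varphi(s)|\big(e^{|z|g\tau|s|}-1\big)ds .$$

This is less than $1$ when $|z|g\tau<c_\varphi$ for a suitable $c_\varphi>0$. In that disc $\mathcal E$ is invertible and $\mathcal L$ is holomorphic.

The decay assumption makes $\hat\varphi$ entire of order at most two. If it has no zero, Hadamard's theorem makes it the exponential of a polynomial of degree at most two. Reality of $\varphi$ and the Riemann–Lebesgue lemma then force $\varphi$ to be a translate of a Gaussian. So a zero $\zeta_0\ne0$ exists.

Use the qubit above with only the tone $\omega_1$ and with $\phi_1=0$. Then

$$\overline x(t,z)=\sum_nJ_n(\epsilon z/\omega_1)\,\hat\varphi\big(\tau(z+n\omega_1)\big)\,e^{-i(z+n\omega_1)t}.$$

As $\epsilon\to0$, $\overline x(0,z)\to\hat\varphi(\tau z)$ locally uniformly. By Hurwitz's theorem, $\overline x(0,\cdot)$ has a zero $z_\epsilon\to\zeta_0/\tau$.

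For all $\tau$ outside a discrete set, $\hat\varphi(\zeta_0+\tau\omega_1)\ne0$. The $n=1$ term is then nonzero at $z_\epsilon$ for small $\epsilon>0$, so $\overline x(\cdot,z_\epsilon)\not\equiv0$. Lemma 2 gives $R_\Omega(\tau)\le|z_\epsilon|(1+m\epsilon)$. Letting $\epsilon\to0$ proves Theorem 4.
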